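# Optimal Strong Gaussian Approximations for Lacunary Trigonometric Series with Hadamard and Erdős Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacunary trigonometric series imitate sums of independent random variables, and the strongest form of this principle is a coupling of their partial sums with Brownian motion. The error bounds available for general gap sequences are powers of the number $N$ of terms. In this paper we determine the optimal order. If the frequencies satisfy $\lambda_{k+1}/\lambda_k\ge 1+ck^{-\alpha}$ with $0\le\alpha<1/2$, the error can be made $O(N^\alpha\log N)$ almost surely, and this order cannot be improved for any such $\alpha$. In particular, the Komlós–Major–Tusnády rate $\log N$ is the exact rate for every Hadamard sequence, whatever its arithmetic structure. The upper bounds follow from one exponential inequality, with a universal constant, that allows real frequencies and arbitrary complex coefficients. The coupling is built by applying the innovation transform of filtering theory repeatedly, backwards in time. We give two applications, to the law of the iterated logarithm and to moving sums.

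## 1. Introduction

Since the central limit theorem (CLT) of Salem and Zygmund (1947), most classical limit theorems for independent variables have been extended to trigonometric series with gaps; see the survey of Aistleitner, Berkes and Tichy (2023). A notable exception is the strong Gaussian approximation of Komlós, Major and Tusnády (1975, 1976), abbreviated KMT. It couples $N$ steps of a random walk with bounded i.i.d. increments to a Brownian motion with the optimal error $O(\log N)$. Sakhanenko (1984) extended it to non-identically distributed summands, and Einmahl (1989) and Zaitsev (1998) to vectors. In this article we establish its analogue for lacunary series, with matching lower bounds.

Let $X$ be uniform on $[0,1)$, let $1\le\lambda_1<\lambda_2<\cdots$ be real, and let $c_k\in\mathbb C$ with $c_1\neq0$. Write $e(x)=\exp(2\pi\mathrm ix)$ and
$$
S_N=\sum_{k\le N}c_k\,e(\lambda_kX),\qquad v_N=\frac12\sum_{k\le N}|c_k|^2 .
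$$
The problem is to make $S_N-W(v_N)$ as small as possible, where $W$ is a standard planar Brownian motion. Real parts give cosine series with arbitrary phases.

### 1.1. Hadamard gaps

Suppose that $\inf_k\lambda_{k+1}/\lambda_k>1$. For unweighted cosine sums, Philipp and Stout (1975) obtained the error $O(N^{5/12+\epsilon})$. Their proof uses Skorokhod embedding, which does not go below $N^{1/4}$ even for i.i.d. summands. For the special sequence $\lambda_k=2^k$ the terms form a stationary Bernoulli shift. In that case Berkes, Liu and Wu (2014) give $O(N^\epsilon)$, and Cuny, Dedecker, Korepanov and Merlevède (2020) give a power of $\log N$ with exponent at least 2.

A general Hadamard sequence has no such structure. For $\lambda_k=2^k+1$, the relation $2\lambda_k-\lambda_{k+1}=1$ makes the third moments of arbitrarily late blocks depend on the first digits of $X$. Large deviations, which govern fluctuations on the scale $\log N$, also depend on the arithmetic of the sequence (Aistleitner et al., 2023).

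Our first contribution is that none of this affects the order of the error. The rate $O(\log N)$ is attained for every Hadamard sequence (Corollary 3.1), and $o(\log N)$ is attained for none (Theorem 3.3).

### 1.2. Erdős gaps and general coefficients

Erdős (1962) proved that the CLT holds when $\lambda_{k+1}/\lambda_k\ge1+\omega_k/\sqrt k$ with $\omega_k\to\infty$, and that it can fail for bounded $\omega_k$. Takahashi (1965) treated weighted sums with gaps $1+ck^{-\alpha}$. Almost sure invariance principles for $\alpha<1/2$ are due to Berkes (1975) and Takahashi (1979). To our knowledge, the optimal order of the error has not been determined for any $\alpha\in[0,1/2)$.

Our second contribution is to show that this order is $N^\alpha\log N$. The upper bound comes from Theorem 3.1, which assumes no gap condition. It has the form of Sakhanenko's inequality, with the bound on the summands replaced by an explicit parameter $\tau_N$.

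The proof starts from the classical approximation of $S_N$ by a dyadic martingale. The mean value theorem of Montgomery and Vaughan (1974) controls its remaining conditional covariance. We then replace the increments by Gaussian ones, last to first, as in Lindeberg's method for martingales (Bolthausen, 1982). Each replacement is a pathwise coupling through a Föllmer drift (Föllmer, 1985), in the spirit of the martingale embeddings of Eldan, Mikulincer and Zhai (2020). The key point is that one replacement moves the path by only about $1/r$ at distance $r$ in the future. The errors therefore add up to a harmonic sum.

Section 2 fixes the notation and the gap assumption. Section 3 states the main results, and Section 4 gives two applications. All proofs are in the appendices.

## 2. Preliminary

We identify $\mathbb C$ with $\mathbb R^2$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. Unless stated otherwise, $C$ and $c$ are positive universal constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. The probability space carries a uniform variable $U$ independent of $X$, which supplies all auxiliary randomness.

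Put $\lambda_0=0$ and $\delta_k=\min(\lambda_k-\lambda_{k-1},\lambda_{k+1}-\lambda_k)$. Define
$$
\tau_N^2=\max_{j\ge0}\sum_{k\le N:\ 2^j\le\lambda_k<2^{j+1}}|c_k|^2\,\frac{\lambda_k}{\delta_k}.
$$
We call $[2^j,2^{j+1})$ the $j$-th octave. Since $\delta_k\le\lambda_k-\lambda_{k-1}$,
$$
\sum_{2^j\le\lambda_k<2^{j+1}}\frac{\delta_k}{\lambda_k}\le2,\qquad\text{and hence}\qquad \tau_N\le\sqrt2\,\max_{k\le N}\frac{|c_k|\lambda_k}{\delta_k}.\tag{2.1}
$$

**Assumption 1.** For some $\alpha\in[0,1/2)$ and $c_*>0$, we have $\lambda_{k+1}/\lambda_k\ge1+c_*k^{-\alpha}$ for all $k$.

**Remark 2.1.** The case $\alpha=0$ is the Hadamard condition. Assumption 1 gives $\lambda_k/\delta_k\le(1+1/c_*)k^\alpha$, so $\tau_N=O(\max_{k\le N}k^\alpha|c_k|)$ by (2.1).

## 3. Gaussian Approximation for Lacunary Series

### 3.1. Upper bounds

**Theorem 3.1.** For arbitrary frequencies and coefficients and every $N$, there is a standard planar Brownian motion $W$, measurable with respect to $(X,U)$, such that for all $y\ge0$,
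$$
\mathbb P\left(\max_{k\le N}|S_k-W(v_k)|>C\tau_N\Big\{\log\Big(2+\frac{v_N}{\tau_N^2}\Big)+y\Big\}\right)\le e^{-y}.
$$

The error is negligible compared with $\sqrt{v_N}$ whenever $\tau_N^2=o(v_N)$. By (2.1), the theorem therefore contains the CLTs of Salem and Zygmund, Erdős and Takahashi mentioned above. The next result uses a single Brownian motion for all $N$.

**Theorem 3.2.** Suppose that $v_N\to\infty$, and put
$$
\rho_N=\tau_N\big\{\log(e^2+v_N/\tau_N^2)+\log\log(e^e+v_N+\tau_N)\big\}.
$$
There is a standard planar Brownian motion $W$ such that $\limsup_N|S_N-W(v_N)|/\rho_N\le C$ almost surely.

**Corollary 3.1.** Suppose that Assumption 1 holds, $\sup_k|c_k|<\infty$ and $v_N\to\infty$. Then
$$
S_N=W(v_N)+O(N^\alpha\log N)\qquad\text{almost surely.}
$$

### 3.2. Optimality

**Theorem 3.3.** Let $c_k=1$ for all $k$. Consider the statement that, for every coupling of $X$ with a standard planar Brownian motion $W$,
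$$
\liminf_{N\to\infty}\frac{\max_{k\le N}|\operatorname{Re}S_k-\operatorname{Re}W(k/2)|}{N^\alpha\log N}>0\qquad\text{almost surely.}\tag{3.1}
$$

(a) For $\alpha=0$, it holds for every sequence of frequencies.

(b) For each $\alpha\in(0,1/2)$, it holds for some sequence of integers satisfying Assumption 1.

Thus Corollary 3.1 is optimal, including the logarithm, already for real cosine sums. For $\alpha=0$ it is optimal for each individual sequence. For $\alpha>0$ it is optimal over the class defined by Assumption 1, which also contains the Hadamard sequences. Part (a) is the classical long-increment argument of Erdős and Rényi (1970). In part (b), a long run of zeros among the binary digits of $X$ aligns about $N^\alpha\log N$ consecutive terms.

## 4. Applications to Limit Theorems for Lacunary Series

### 4.1. Example: the law of the iterated logarithm

**Corollary 4.1.** Suppose that $v_N\to\infty$ and $\tau_N^2\log\log v_N=o(v_N)$. Then, almost surely,
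$$
S_N-W(v_N)=o\big(\sqrt{v_N\log\log v_N}\big),
$$
and the set of limit points of $S_N/\sqrt{2v_N\log\log v_N}$ is the closed unit disc.

Under Assumption 1, the hypothesis on $\tau_N$ follows from
$$
|c_N|=o\big(N^{-\alpha}\sqrt{v_N/\log\log v_N}\big).
$$
For $\alpha=0$ this is Kolmogorov's condition, under which Weiss (1959) proved the law of the iterated logarithm. For smaller gaps, see Takahashi (1972) and, in the unweighted near-critical case, Berkes (1993).

### 4.2. Example: moving sums

**Corollary 4.2.** Let $c_k=1$ and let Assumption 1 hold. Let $h(t)>0$ and $t/h(t)$ be nondecreasing. Suppose that $h(t)\le t^{1-\epsilon}$ for some $\epsilon>0$ and all large $t$, and that $h(t)/(t^{2\alpha}\log t)\to\infty$. With $h_N=\lfloor h(N)\rfloor$,
$$
\lim_{N\to\infty}\ \max_{0\le k\le N-h_N}\frac{|\operatorname{Re}(S_{k+h_N}-S_k)|}{\sqrt{h_N\log(N/h_N)}}=1\qquad\text{almost surely.}
$$

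For Hadamard sequences this covers windows down to any order larger than $\log N$. The conclusion fails for $h_N=\lfloor\frac12\log N\rfloor$, since a moving sum is at most $h_N$ in absolute value.

## References

Aistleitner, C., Berkes, I. and Tichy, R. (2023). Lacunary sequences in analysis, probability and number theory. arXiv:2301.05561.

Aistleitner, C., Gantert, N., Kabluchko, Z., Prochno, J. and Ramanan, K. (2023). Large deviation principles for lacunary sums. *Trans. Amer. Math. Soc.* **376**.

Berkes, I. (1975). An almost sure invariance principle for lacunary trigonometric series. *Acta Math. Acad. Sci. Hungar.* **26**.

Berkes, I. (1993). Critical LIL behavior of the trigonometric system. *Trans. Amer. Math. Soc.* **338**.

Berkes, I., Liu, W. and Wu, W. B. (2014). Komlós–Major–Tusnády approximation under dependence. *Ann. Probab.* **42**.

Bogachev, V. I. (1998). *Gaussian Measures*. American Mathematical Society.

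Bolthausen, E. (1982). Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* **10**.

Csörgő, M. and Révész, P. (1979). How big are the increments of a Wiener process? *Ann. Probab.* **7**.

Cuny, C., Dedecker, J., Korepanov, A. and Merlevède, F. (2020). Rates in almost sure invariance principle for quickly mixing dynamical systems. *Stoch. Dyn.* **20**.

Einmahl, U. (1989). Extensions of results of Komlós, Major, and Tusnády to the multivariate case. *J. Multivariate Anal.* **28**.

Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. *Ann. Probab.* **48**.

Erdős, P. (1962). On trigonometric sums with gaps. *Magyar Tud. Akad. Mat. Kutató Int. Közl.* **7**.

Erdős, P. and Rényi, A. (1970). On a new law of large numbers. *J. Analyse Math.* **23**.

Föllmer, H. (1985). An entropy approach to the time reversal of diffusion processes. *Lecture Notes in Control and Inform. Sci.* **69**.

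Fujisaki, M., Kallianpur, G. and Kunita, H. (1972). Stochastic differential equations for the non linear filtering problem. *Osaka J. Math.* **9**.

Komlós, J., Major, P. and Tusnády, G. (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF. I, II. *Z. Wahrsch. Verw. Gebiete* **32**, **34**.

Montgomery, H. L. and Vaughan, R. C. (1974). Hilbert's inequality. *J. London Math. Soc. (2)* **8**.

Philipp, W. and Stout, W. (1975). Almost sure invariance principles for partial sums of weakly dependent random variables. *Mem. Amer. Math. Soc.* **161**.

Sakhanenko, A. I. (1984). Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. *Trudy Inst. Mat. (Novosibirsk)* **3**.

Salem, R. and Zygmund, A. (1947). On lacunary trigonometric series. *Proc. Nat. Acad. Sci. USA* **33**.

Strassen, V. (1964). An invariance principle for the law of the iterated logarithm. *Z. Wahrsch. Verw. Gebiete* **3**.

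Takahashi, S. (1965). On lacunary trigonometric series. *Proc. Japan Acad.* **41**.

Takahashi, S. (1972). On the law of the iterated logarithm for lacunary trigonometric series. *Tôhoku Math. J.* **24**.

Takahashi, S. (1979). Almost sure invariance principles for lacunary trigonometric series. *Tôhoku Math. J.* **31**.

Weiss, M. (1959). The law of the iterated logarithm for lacunary trigonometric series. *Trans. Amer. Math. Soc.* **91**.

Zaitsev, A. Yu. (1998). Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments. *ESAIM Probab. Stat.* **2**.

## Appendix A. Proof of Theorem 3.1

The theorem rests on the following lemma. The conditional covariances of individual increments may be random, and only the total remaining covariance is constrained.

**Lemma A.1.** Let $\mathcal F_0\subset\dots\subset\mathcal F_n$ be finite $\sigma$-fields independent of $U$, and let $(M_j)$ be an $\mathbb R^2$-valued martingale with $M_0=0$. Let $0=s_0\le\dots\le s_n$ be deterministic. Suppose that for all $j$,
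$$
|M_j-M_{j-1}|\le1,\qquad s_j-s_{j-1}\le1,\qquad \big|\operatorname{Cov}(M_n\mid\mathcal F_j)-(s_n-s_j)I\big|\le1 .
$$
Then there is a standard planar Brownian motion $W$, measurable with respect to $\mathcal F_n\vee\sigma(U)$ and independent of $\mathcal F_0$, such that for all $y\ge0$,
$$
\mathbb P\Big(\max_j|M_j-W(s_j)|>C\{\log(2+s_n)+y\}\Big)\le e^{-y}.
$$

Section A.1 groups the increments into blocks, and Section A.2 replaces one block by a Gaussian one. Section A.3 constructs $W$, and Section A.4 sums the errors, which proves the lemma. Sections A.5 and A.6 apply it to $S_N$. The cited results that we use are stated in Appendix E.

### A.1. Block approximation

Let $p=\max(1,\lceil s_n\rceil)$. Put $j_i=\min\{j:s_j\ge i\}$ for $0\le i<p$, and $j_p=n$. Then $|s_{j_i}-i|\le1$, and $i\le s_j\le i+2$ whenever $j_i\le j\le j_{i+1}$. Define
$$
\mathcal G_i=\mathcal F_{j_i},\qquad m_i=M_{j_i},\qquad \xi_i=m_{i+1}-m_i,
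$$
$$
D_i=\operatorname{Cov}(M_n\mid\mathcal G_i)-(p-i)I,\qquad K_i=D_{i+1}-I .
$$
We have $D_p=0$, $|D_i|\le3$ and $|K_i|\le4$. The law of total covariance gives
$$
\mathbb E[\xi_i\mid\mathcal G_i]=0,\qquad \mathbb E[\xi_i\xi_i^\top+K_i\mid\mathcal G_i]=D_i.\tag{A.1}
$$

Let $\xi_i^*=\max_{j_i\le j\le j_{i+1}}|M_j-m_i|$. For $j$ in this range, the hypothesis gives $\mathbb E[|M_{j_{i+1}}-M_j|^2\mid\mathcal F_j]\le8$. Put $a=\sqrt{8e}$. By Doob's inequality, from any stopping time in the block, the martingale moves a further distance $a$ within the block with conditional probability at most $1/e$. The overshoot is at most 1. Iterating gives $\mathbb P(\xi_i^*\ge l(a+1)\mid\mathcal G_i)\le e^{-l}$ for every integer $l\geq 0$. Hence, for a universal $\kappa\in(0,1]$,
$$
\mathbb E[\exp(\kappa\xi_i^*)\mid\mathcal G_i]\le2.\tag{A.2}
$$

### A.2. Gaussian replacement of one block

For $\mu\in\mathbb R^2$ and a symmetric matrix $D$ with $|D|\le4$, let $\Gamma(\mu,D)$ be the law of the continuous Gaussian process on $[5,\infty)$ with mean $\mu$ and covariance $\min(r,r')I+D$. Such a process has standard Brownian increments, independent of its past. We use the same notation for its restriction to $[8,\infty)$.

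**Lemma A.2.** Let $\xi$ be a random vector and $K$ a random symmetric matrix, both taking finitely many values. Suppose that
$$
|K|\le4,\quad |D|\le4,\quad \mathbb E\xi=0,\quad \mathbb E[\xi\xi^\top+K]=D,\quad \mathbb Ee^{\kappa|\xi|}\le2 .
$$
Let $(Y(r))_{r\ge8}$ have conditional law $\Gamma(\xi,K)$ given $(\xi,K)$, and put $q(u)=u^{-1}+u^{-2}|Y(u)|^2$.

Then there is a process $Y^\flat$ with law $\Gamma(0,D)$, measurable with respect to $Y$, such that $\eta=Y-Y^\flat$ is continuously differentiable. Moreover, if $r\ge 8$ and $|Y(u)|\le\kappa u/4$ for all $u\ge r$, then
$$
|\eta(r)|\lesssim r\int_r^\infty\frac{q(u)}{u^2}\,du,\qquad |\eta'(r)|\lesssim\frac{q(r)}r+\int_r^\infty\frac{q(u)}{u^2}\,du.\tag{A.3}
$$

*Proof.* We invert time. Put $P(\theta)=\theta Y(1/\theta)$ for $0<\theta\le1/8$, and $P(0)=0$. Let $A_\theta=(I+\theta K)^{-1}$, which is positive definite with $|A_\theta|\le2$.

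Given $(\xi,K)$, the process $P$ is Gaussian with mean $\theta\xi$ and covariance $\min(\theta,\theta')I+\theta\theta'K$. The same is true of $\theta\xi+A_\theta^{-1}\int_0^\theta A_u\,d\beta(u)$, where $\beta$ is a Brownian motion, because $\int_0^\theta A_u^2\,du=\theta A_\theta$. Therefore
$$
dP=A_\theta(\xi+KP)\,d\theta+d\beta\tag{A.4}
$$
for a Brownian motion $\beta$ in the filtration generated by $(\xi,K)$ and $P$.

The increments of $Y$ after time $1/\theta$ are independent of $(\xi,K,Y(1/\theta))$. So the conditional law of $(\xi,K)$ given $P|_{[0,\theta]}$ depends only on $z=P(\theta)$. By Bayes' formula, it is the original law reweighted proportionally to
$$
w(\theta,z)=(\det A_\theta)^{1/2}\exp\Big(\tfrac12z^\top KA_\theta z+\xi^\top A_\theta z-\tfrac\theta2\xi^\top A_\theta\xi\Big).
$$
This is the density of $N(\theta\xi,\theta A_\theta^{-1})$ divided by that of $N(0,\theta I)$.

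Put $H=\mathbb Ew$ and $b=\nabla_z\log H$. Since $\nabla_zw=wA_\theta(\xi+Kz)$, the conditional mean of the drift in (A.4) is $b(\theta,P(\theta))$. By Lemma E.1,
$$
\tilde\beta(\theta)=P(\theta)-\int_0^\theta b(u,P(u))\,du
$$
is a Brownian motion. Let $a_\theta=(I+\theta D)^{-1}D$, and solve
$$
dP^\flat=a_\theta P^\flat\,d\theta+d\tilde\beta,\qquad P^\flat(0)=0.
$$
This is (A.4) with $(0,D)$ in place of $(\xi,K)$. Hence $Y^\flat(r)=rP^\flat(1/r)$ has law $\Gamma(0,D)$.

It remains to compare the two drifts on the region $0\le\theta\le1/8$, $|z|\le\kappa/4$. There, $w$ and its derivatives of order at most three are bounded by $C(1+|\xi|)^6e^{\kappa|\xi|/2}$, which has bounded expectation. Also $H\ge\exp(\mathbb E\log w)\ge c$. Thus $\partial_\theta b$ and $\nabla_z^2b$ are bounded by universal constants.

The moment assumptions give $b(0,0)=0$ and $\nabla_zb(0,0)=D$. By Taylor's formula,
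$$
|b(\theta,z)-a_\theta z|\lesssim\theta+|z|^2
$$
on this region.

The difference $\Delta=P-P^\flat$ satisfies $\Delta(0)=0$ and $\Delta'=a_\theta\Delta+g$, where $g(\theta)=b(\theta,P(\theta))-a_\theta P(\theta)$ is continuous. Since $|a_\theta|\le8$, Gronwall's inequality gives $|\Delta(\theta)|\le e\int_0^\theta|g|$. Under the hypothesis of (A.3), $|g(1/u)|\lesssim q(u)$ for $u\ge r$. Both bounds now follow from
$$
\eta(r)=r\Delta(1/r),\qquad \eta'(r)=\Delta(1/r)-r^{-1}\Delta'(1/r).\qquad\square
$$

### A.3. Construction of the Brownian motion

We construct processes $(Z_i(t))_{t\ge i+5}$, for $i=p,p-1,\dots,0$, such that
$$
Z_i(i+\cdot)\ \text{ has conditional law }\ \Gamma(m_i,D_i)\ \text{ given }\mathcal G_i.\tag{A.5}
$$
Start with $Z_p(t)=m_p+B(t-p)$, where $B$ is a Brownian motion independent of $\mathcal F_n$.

Given $Z_{i+1}$, put $Y_i(r)=Z_{i+1}(i+r)-m_i$ for $r\ge8$. Its conditional law given $\mathcal G_{i+1}$ is $\Gamma(\xi_i,K_i)$. By (A.1) and (A.2), Lemma A.2 applies on each atom of $\mathcal G_i$. Denote the resulting objects by $Y_i^\flat$, $\eta_i$ and $q_i$.

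Set $Z_i(i+r)=m_i+Y_i^\flat(r)$ for $r\ge8$. Fill in $5\le r<8$ from the conditional law under $\Gamma(m_i,D_i)$, using fresh randomness. Then (A.5) holds, and
$$
R_k(t):=Z_k(t)-Z_0(t)=\sum_{i<k}\eta_i(t-i),\qquad t\ge k+7.\tag{A.6}
$$

Finally, for $t\ge5$ let
$$
W(t)=\sqrt5\,(5I+D_0)^{-1/2}Z_0(5)+Z_0(t)-Z_0(5),
$$
and fill in $[0,5]$ with an independent Brownian bridge. Conditionally on $\mathcal G_0=\mathcal F_0$, this is a standard Brownian motion. On $[5,\infty)$, the difference $W-Z_0$ equals a vector $\zeta$ that does not depend on $t$. Given $\mathcal F_0$, the vector $\zeta$ is centered Gaussian with bounded covariance.

### A.4. Summation of the errors

For $t\geq 0$, define
$$
\omega_t(u)=\sup_{t'\ge0,\ |t'-t|\le u}|W(t')-W(t)|,\qquad \Psi_t=\int_1^\infty\frac{\omega_t(u)^2}{u^2}\min\Big(1,\frac pu\Big)\,du .
$$
Let $L=\lceil C_1\{\log(2+s_n)+y\}\rceil$, where $C_1$ is a large universal constant. In particular $L\ge8$. Let $\Omega_L$ be the event on which the following hold.

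1. $|\zeta|\le L$, and $\xi_i^*\le L$ for $0\le i<p$.
2. $\omega_i(L)\le L$ for $0\le i\le p$.
3. $|Y_i(r)|\le\frac\kappa4L^{1/3}r^{2/3}$ for all $r\ge L$ and $0\le i<p$.
4. $\Psi_{i+L}\le L$ for $0\le i<p$.

*Probability of $\Omega_L$.* For a fixed $i$, each condition fails with probability at most $Ce^{-cL}$. For conditions 1 and 2, this follows from (A.2) and Gaussian tail bounds.

For condition 3, note that $Y_i$ is the sum of $\xi_i$, a conditionally centered Gaussian vector with bounded covariance, and a Brownian motion started at time 8. Apply the reflection principle on each interval $[2^lL,2^{l+1}L]$. The Brownian part contributes at most $C\sum_{l\ge0}\exp(-cL2^{l/3})\le Ce^{-cL}$.

For condition 4, the bound $\mathbb E\omega_t(u)^2\lesssim u$ gives $\mathbb E\Psi_t\lesssim1+\log p$, so $\mathbb E\Psi_t\le L/4$. Moreover, $\Psi_t^{1/2}$ is a seminorm of the path. For an absolutely continuous path $h$, extend $h'$ by zero to negative times. Hardy's inequality bounds the squared seminorm of $h$ by
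$$
\int_0^\infty\Big(\frac1u\int_0^u\big(|h'(t+x)|+|h'(t-x)|\big)\,dx\Big)^2du\le8\int_0^\infty|h'|^2 .
$$
Lemma E.2 now gives $\mathbb P(\Psi_t>L)\le e^{-L/64}$.

Consequently $\mathbb P(\Omega_L^c)\le Cp\,e^{-cL}\le e^{-y}$. From now on we work on $\Omega_L$.

*Comparison of each $Y_i$ with $W$.* By condition 3, (A.3) applies for $r\ge L$, and $q_i(r)\lesssim(L/r)^{2/3}$ there. Hence $|\eta_i'(r)|\lesssim L^{2/3}r^{-5/3}$. By (A.6),
$$
|R_{i+1}'(i+r)|\lesssim L^{2/3}\sum_{l\ge0}(r+l)^{-5/3}\lesssim(L/r)^{2/3},\qquad r\ge L.
$$
We also have the identity
$$
Y_i(u)=Y_i(L)+\big[W(i+u)-W(i+L)\big]+\big[R_{i+1}(i+u)-R_{i+1}(i+L)\big].
$$
Integrating the bound on $R_{i+1}'$ and using $|Y_i(L)|\le L$, we obtain
$$
|Y_i(u)|\le|W(i+u)-W(i+L)|+CL^{2/3}u^{1/3},\qquad u\ge L.\tag{A.7}
$$

*The harmonic sum.* Fix $1\le k\le p$ and put $t=k-1+L$. The numbers $r_i=t-i$, $0\le i<k$, are distinct integers not smaller than $L$. If $u\ge r_i$, then both $i+u$ and $i+L$ lie within distance $u$ of $t$. So (A.7) gives
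$$
q_i(u)\lesssim Q(u):=\frac1u+\frac{\omega_t(u)^2}{u^2}+\Big(\frac Lu\Big)^{4/3}.
$$
Since $\sum_{i:r_i\le u}r_i\le u\min(u,p)$, it follows from (A.3) and (A.6) that
$$
\begin{aligned}
|R_k(t)|&\lesssim\sum_{i<k}r_i\int_{r_i}^\infty\frac{Q(u)}{u^2}\,du\le\int_L^\infty Q(u)\min\Big(1,\frac pu\Big)\,du\\
&\le1+\log p+\Psi_t+3L\lesssim L .
\end{aligned}
$$

Now $Z_k(t)=m_{k-1}+Y_{k-1}(L)$ is within $2L$ of $m_k$. On the other hand, $Z_k(t)=W(t)-\zeta+R_k(t)$ is within $CL$ of $W(k)$. Thus $|m_k-W(k)|\lesssim L$, and this is trivial for $k=0$.

If $j_k\le j\le j_{k+1}$, then $|M_j-m_k|\le L$ and $|W(s_j)-W(k)|\le L$. This proves Lemma A.1. $\square$

### A.5. Martingale approximation of the trigonometric sum

For use in Appendix B, we treat a general range of indices $N'<k\le N$. All sums in this subsection are restricted to that range.

Write $\tau=\tau_N$ and $J=\lfloor\log_2\lambda_N\rfloor$. Fix an integer $j'\ge0$ with $2^{j'}\le\lambda_{N'+1}$. Let $\mathcal B_j$ be generated by the first $j$ binary digits of $X$. The definition of $\tau$, together with (2.1) and the Cauchy–Schwarz inequality, gives the following bounds for sums over the $l$-th octave:
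$$
\sum|c_k|\le\sqrt2\,\tau,\qquad\sum|c_k|^2\le\tau^2,\qquad\sum\frac{|c_k|^2}{\delta_k}\le2^{-l}\tau^2.\tag{A.8}
$$

Let $f(x)=\sum c_ke(\lambda_kx)$. For $j'\le j\le J$, split $f=f_j^-+f_j^+$ into the terms with $\lambda_k<2^j$ and those with $\lambda_k\ge2^j$. Put
$$
\sigma_j=\frac12\sum_{\lambda_k\ge2^j}|c_k|^2,\qquad G_j(x)=\sum_{\lambda_k\ge2^j}\frac{c_ke(\lambda_kx)}{2\pi\mathrm i\lambda_k},
$$
so that $G_j'=f_j^+$. Summing (A.8) over octaves gives
$$
\|(f_j^-)'\|_\infty\lesssim2^j\tau,\qquad\|G_j\|_\infty\lesssim2^{-j}\tau.\tag{A.9}
$$
Let $\langle\cdot\rangle$ denote the average over a dyadic interval of length $2^{-j}$. By (A.9), $f_j^-$ oscillates by $O(\tau)$ on this interval, and $\langle f_j^+\rangle=O(\tau)$. Therefore
$$
\mathbb E[f(X)\mid\mathcal B_j]=f_j^-(X)+O(\tau).\tag{A.10}
$$

We next compute the conditional covariance. By Lemma E.3 and (A.8),
$$
\big|\langle|f_j^+|^2\rangle-2\sigma_j\big|\lesssim2^j\sum_{\lambda_k\ge2^j}\frac{|c_k|^2}{\delta_k}\lesssim\tau^2 .
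$$
Since $\lambda_k+\lambda_l\ge2\sqrt{\lambda_k\lambda_l}$, termwise integration gives
$$
|\langle(f_j^+)^2\rangle|\lesssim2^j\Big(\sum_{\lambda_k\ge2^j}|c_k|\lambda_k^{-1/2}\Big)^2\lesssim\tau^2 .
$$
So the covariance matrix of $f_j^+$ on the interval is $\sigma_jI+O(\tau^2)$. That of $f_j^-$ is $O(\tau^2)$.

For the cross terms, let $g$ be the real or imaginary part of $f_j^--\langle f_j^-\rangle$. On the interval, $|g|\lesssim\tau$ and $|g'|\lesssim2^j\tau$. Integration by parts and (A.9) give $|\langle gG_j'\rangle|\lesssim\tau^2$. Hence
$$
\operatorname{Cov}(f(X)\mid\mathcal B_j)=\sigma_jI+O(\tau^2).\tag{A.11}
$$

### A.6. Summary

For $j'\le j\le J$, define
$$
M_j=\mathbb E[f(X)\mid\mathcal B_j]-\mathbb E[f(X)\mid\mathcal B_{j'}],\qquad s_j=\sigma_{j'}-\sigma_j .
$$
Since $f_{j'}^-=0$, (A.10) gives $M_j=f_j^-(X)+O(\tau)$. By (A.8), we have $|M_{j+1}-M_j|\lesssim\tau$ and $s_{j+1}-s_j\le\tau^2$. By (A.11),
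$$
\begin{aligned}
\operatorname{Cov}(M_J\mid\mathcal B_j)&=\operatorname{Cov}(f(X)\mid\mathcal B_j)-\mathbb E\big[\operatorname{Cov}(f(X)\mid\mathcal B_J)\mid\mathcal B_j\big]\\
&=(s_J-s_j)I+O(\tau^2).
\end{aligned}
$$
Thus Lemma A.1 applies to $M_j/(C_0\tau)$ and $s_j/(C_0\tau)^2$, for a universal $C_0\ge1$. Undoing the scaling gives a Brownian motion $W$.

If $\lambda_k$ lies in the $j$-th octave, then
$$
|S_k-S_{N'}-M_j|\lesssim\tau,\qquad 0\le v_k-v_{N'}-s_j\le\tau^2 .
$$
The oscillations of $W$ over intervals of length $\tau^2$ in $[0,v_N]$ are controlled by a union bound over $1+\lceil v_N/\tau^2\rceil$ intervals of length $2\tau^2$. We conclude that
$$
\mathbb P\Big(\max_{N'<k\le N}|S_k-S_{N'}-W(v_k-v_{N'})|>C\tau_N\{\log(2+v_N/\tau_N^2)+y\}\Big)\le e^{-y}.\tag{A.12}
$$
Here $W$ is independent of $\mathcal B_{j'}$ and measurable with respect to $\mathcal B_J\vee\sigma(U)$. Theorem 3.1 is the case $N'=j'=0$. $\square$

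## Appendix B. Proof of Theorem 3.2 and Corollary 3.1

The function $\tau\log(e^2+v/\tau^2)$ is nondecreasing in both variables and is at most $C(\tau+\sqrt v)$. Hence $\rho_N$ is nondecreasing, and it tends to infinity. The nonempty sets among
$$
\{N:2^r\le\rho_N/\rho_1<2^{r+1}\},\qquad r\ge0,
$$
are therefore consecutive finite intervals of integers. Write them as $(N_r',N_r]$.

Apply (A.12) to each interval, with independent auxiliary variables $U_r$. Take $j'=\lfloor\log_2\lambda_{N_r'}\rfloor$, or $j'=0$ for the first interval. Call the resulting Brownian motions $W_r$.

All earlier Brownian motions are measurable with respect to $\mathcal B_{j'}\vee\sigma(U_l:l<r)$, and $W_r$ is independent of this $\sigma$-field. So the $W_r$ are independent. Concatenating their initial pieces, of durations $v_{N_r}-v_{N_r'}$, gives a standard Brownian motion $W$.

Take $y=2\log(r+2)$ in (A.12). Since $2^r\rho_1\le\rho_{N_r}\lesssim(e^e+v_{N_r}+\tau_{N_r})^2$, for large $r$ we have
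$$
y\le4\log\log(e^e+v_{N_r}+\tau_{N_r}).
$$
By the Borel–Cantelli lemma, almost surely the error on the $r$-th interval is at most $C\rho_{N_r}\le C2^{r+1}\rho_1$ for all large $r$. Summing the geometric series gives $|S_N-W(v_N)|\le C\rho_N+O(1)$, with a random constant in the last term. This proves Theorem 3.2.

Under the hypotheses of Corollary 3.1, we have $\tau_N=O(N^\alpha)$ and $v_N=O(N)$. Monotonicity in both variables gives $\rho_N=O(N^\alpha\log N)$. $\square$

## Appendix C. Proof of Theorem 3.3

Each almost sure event below concerns $X$ alone or $W$ alone, so the argument applies to every coupling.

(a) Let $h=\lceil\frac1{10}\log N\rceil$. An increment of $\operatorname{Re}W$ over time $h/2$ exceeds $2h$ with probability at least $e^{-5h}\ge cN^{-1/2}$, for large $N$. There are $\lfloor N/h\rfloor$ disjoint windows of $h$ indices in $[0,N]$. By the Borel–Cantelli lemma, almost surely for all large $N$, one of them has such an increment. The corresponding increment of $\operatorname{Re}S$ is at most $h$. So the error is at least $h/2$ at one end of that window.

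(b) In this part, constants may depend on $\alpha$. Let $\gamma=\alpha/(1-\alpha)\in(0,1)$ and $b_j=\lfloor\gamma\log_2j\rfloor$. Let $(\lambda_k)$ enumerate the integers
$$
2^j+l\,2^{j-b_j},\qquad j\ge1,\quad0\le l<2^{b_j}.
$$
If $\lambda_k$ lies in the $j$-th octave, then $k\asymp j^{1+\gamma}$ and
$$
\lambda_{k+1}/\lambda_k\ge1+2^{-b_j-1}\ge1+\tfrac12j^{-\gamma}.
$$
Since $j^\gamma\asymp k^\alpha$, Assumption 1 holds.

Given a large $N$, let $J$ be the largest integer with $2^{2J+1}\le\lambda_N$. Then $J\asymp N^{1-\alpha}$. Put $\ell=\lfloor\frac{1+\gamma}2\log_2J\rfloor$.

The binary digits of $X$ in positions $J+1,\dots,2J$ contain $\lfloor J/\ell\rfloor$ disjoint strings of length $\ell$. Each consists of zeros with probability at least $J^{-(1+\gamma)/2}$. Hence, almost surely for all large $J$, there is an integer $a\in[J,2J-\ell]$ such that the fractional part of $2^aX$ is at most $2^{-\ell}$.

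Suppose that $a+b_{2J}\le j\le a+\ell-4$. Every frequency $\lambda$ in the $j$-th octave is a multiple of $2^a$ and is smaller than $2^{a+\ell-3}$. The fractional part of $\lambda X$ is therefore at most $1/8$, and $\operatorname{Re}e(\lambda X)\ge1/\sqrt2$.

Since $\gamma<1$, the number of these octaves is $\ell-b_{2J}-3\asymp\log N$. Each contains $\asymp N^\alpha$ frequencies. So $\operatorname{Re}S$ increases by at least $h/\sqrt2$ over a window of $h\asymp N^\alpha\log N$ consecutive indices in $[1,N]$.

A union bound and the Borel–Cantelli lemma show that, almost surely for all large $N$,
$$
|W(k/2)-W(l/2)|\le C\sqrt{|k-l|\log N},\qquad0\le k,l\le N.
$$
The Brownian increment over our window is thus $O(N^{\alpha/2}\log N)=o(h)$. This proves (3.1). $\square$

## Appendix D. Proof of Results in Section 4

*Proof of Corollary 4.1.* The hypothesis gives
$$
\rho_N=O\big(\sqrt{v_N}+\tau_N\log\log v_N\big)=o\big(\sqrt{v_N\log\log v_N}\big).
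$$
So the first claim follows from Theorem 3.2. Since $|c_N|^2\le\tau_N^2=o(v_N)$, we have $v_{N-1}/v_N\to1$. By the compactness in Lemma E.4(a), the limit points of $W(t)/\sqrt{2t\log\log t}$ along $t=v_N$ are the same as along $t\to\infty$. They form the closed unit disc. $\square$

*Proof of Corollary 4.2.* Apply Lemma E.4(b) to $B(t)=\sqrt2\operatorname{Re}W(t/2)$. Rounding times to integers changes the increments by $O(\sqrt{\log N})$ almost surely. Replacing $W(k/2)$ by $S_k$ changes them by $O(N^\alpha\log N)$, by Corollary 3.1. Both errors are $o\big(\sqrt{h_N\log(N/h_N)}\big)$. $\square$

## Appendix E. Preliminary results

**Lemma E.1** (innovation theorem; Fujisaki, Kallianpur and Kunita, 1972). Let $\beta$ be a vector Brownian motion in some filtration. Let $g$ be progressively measurable with $\mathbb E\int_0^T|g|^2<\infty$, and put $P(\theta)=\int_0^\theta g+\beta(\theta)$. Let $\hat g(\theta)$ be a progressively measurable version of $\mathbb E[g(\theta)\mid P(u),u\le\theta]$. Then $P(\theta)-\int_0^\theta\hat g$ is a standard Brownian motion on $[0,T]$.

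**Lemma E.2** (Gaussian concentration; Bogachev, 1998, Section 4.5). Let $\|\cdot\|$ be a measurable seminorm on paths with $\mathbb E\|W\|<\infty$. Suppose that $\|h\|\le\sigma\|h'\|_{L^2}$ for absolutely continuous $h$ with $h(0)=0$. Then, for all $a\ge0$,
$$
\mathbb P(\|W\|>\mathbb E\|W\|+a)\le\exp\big(-a^2/(2\sigma^2)\big).
$$

**Lemma E.3** (Montgomery and Vaughan, 1974). Let $\lambda_k$ be finitely many distinct reals, and suppose that $0<\delta_k\le\min_{l\ne k}|\lambda_k-\lambda_l|$. For every $a\in\mathbb R$ and $T>0$,
$$
\left|\int_a^{a+T}\Big|\sum_kc_ke(\lambda_kx)\Big|^2dx-T\sum_k|c_k|^2\right|\le C\sum_k\frac{|c_k|^2}{\delta_k}.
$$

**Lemma E.4.** The following statements hold almost surely.

(a) (Strassen, 1964) As $t\to\infty$, the paths $W(t\,\cdot)/\sqrt{2t\log\log t}$ are relatively compact in $C([0,1];\mathbb R^2)$. Their limit set consists of the absolutely continuous $h$ with $h(0)=0$ and $\int_0^1|h'|^2\le1$.

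(b) (Csörgő and Révész, 1979) Let $B$ be a standard real Brownian motion. Suppose that $0<h(T)\le T$, that $h(T)$ and $T/h(T)$ are nondecreasing, and that $\log(T/h(T))/\log\log T\to\infty$. Then
$$
\lim_{T\to\infty}\ \sup_{0\le t\le T-h(T)}\frac{|B(t+h(T))-B(t)|}{\sqrt{2h(T)\log(T/h(T))}}=1 .
$$
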